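\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\tw}{\mathbf{tw}}
\newcommand{\fd}{$p$-$\F$-\textsc{Deletion}}
\newcommand{\fed}{$p$-$\F$-\textsc{Edge Deletion}}
\newcommand{\collapse}{\mathrm{NP}\subseteq\mathrm{coNP}/\mathrm{poly}}

\title{Hitting forbidden minors with edges: A Compression Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \fed{} one asks whether a graph can be made free of all minors from a fixed finite family $\F$ by deleting at most $k$ edges. We determine the families for which this problem can be preprocessed to subquadratic size.
\begin{itemize}
\item If $\F$ contains a planar graph, every instance can be compressed in polynomial time to $O(k\log k)$ bits. The input graph is arbitrary, and only the constant factor depends on $\F$.
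\item If $\F$ contains no planar graph, there is no compression to $O(k^{2-\varepsilon})$ bits unless $\collapse$. This holds for edge deletion and for vertex deletion, even on claw-free graphs of maximum degree three.
\end{itemize}
When the members of $\F$ are $3$-connected and one of them is planar, we turn the compression into a kernel with $k\log^{O(1)}k$ edges. This covers edge deletion to treewidth at most $\eta$ for every $\eta\geq 2$. For vertex deletion to the same classes, the exponent of the kernel size is known to grow with $\eta$.
\end{abstract}

\section{Introduction}

Fix a nonempty finite set $\F$ of graphs, and call a graph \emph{$\F$-minor-free} if no member of $\F$ is a minor of it. This paper concerns the following problem.

\begin{center}
\fbox{\begin{minipage}{.93\textwidth}
\fed{}

\begin{tabular}{r l}
\textit{Instance:} & A graph $G$ and an integer $k\geq 0$.\\
\textit{Parameter:} & $k$\\
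\textit{Question:} & Is $G-X$ $\F$-minor-free for some $X\subseteq E(G)$ with $|X|\leq k$?
\end{tabular}
\end{minipage}}
\end{center}

The variant in which $X$ is a set of vertices is called \fd{}. The choices $\F=\{K_4\}$, $\{K_4,K_{2,3}\}$ and $\{K_5,K_{3,3}\}$ give deletion to series-parallel, outerplanar and planar graphs. Deletion to graphs of treewidth, pathwidth or treedepth at most $\eta$ also has this form.

Fomin, Lokshtanov, Misra, Philip and Saurabh~\cite{FLMPS} began the systematic study of kernels for these problems. Among other results, they gave a linear vertex kernel for \fd{} on graphs with no induced $K_{1,t}$, and so on graphs of bounded degree, provided that $\F$ contains a planar graph. They asked what happens on general graphs, and what happens when $\F$ has no planar member.

On general graphs, \fd{} has a polynomial kernel whenever $\F$ contains a planar graph~\cite{FLMS}, but the exponent has to grow with $\F$ unless $\collapse$~\cite{GJLS}. Families without a planar member are much less understood. Protrusion techniques do not apply to them, because the graph left by a solution may have unbounded treewidth. The quadratic lower bound inherited from \textsc{Vertex Cover}~\cite{DvM} relies on deleting vertices of large degree. It therefore says nothing about edge deletion, or about whether the linear kernel of~\cite{FLMPS} needs its planarity hypothesis.

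\paragraph{Our contribution and key ideas.}
We show that a planar obstruction is exactly what makes near-linear preprocessing possible. The first theorem gives the positive direction for a wider range of target classes.

\begin{theorem}\label{thm:compression}
Let $\C$ be a class of graphs of bounded treewidth that is definable in monadic second order logic. The problem of deciding whether a graph can be brought into $\C$ by deleting at most $k$ edges has a deterministic compression to $O(k\log k)$ bits. In particular, so does \fed{} whenever $\F$ contains a planar graph.
\end{theorem}

There is no restriction on the input graph. A graph that is $k$ edges away from bounded treewidth turns out to be sparse enough to split into $O(k)$ protrusions. The usual next step is to replace each protrusion by a graph of constant size. This step is unavailable here, since separating two boundary vertices may cost up to $k$ edges. Instead we record the cost of each of the constantly many behaviors of the protrusion.

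The output of Theorem~\ref{thm:compression} is an instance of an auxiliary problem. For many families we can return to the original problem at polylogarithmic cost.

\begin{theorem}\label{thm:kernel}
Let $\F$ consist of simple $3$-connected graphs, at least one of which is planar. Then \fed{} has a kernel with $k\log^{O(1)}k$ vertices and edges.
\end{theorem}

The last theorem covers every remaining family.

\begin{theorem}\label{thm:lower}
Suppose that $\F$ contains no planar graph, and let $\varepsilon>0$. Unless $\collapse$, neither \fed{} nor \fd{} has a compression to $O(k^{2-\varepsilon})$ bits. This holds even on simple claw-free graphs of maximum degree three.
\end{theorem}

Two difficulties have to be overcome. First, a yes-instance may have to be planar apart from $k$ edges, so information cannot be stored in a dense part of the graph. We store it in planar grids with side length $O(k)$, one bit per cell. A cut into four quadrants uses only $O(k)$ edges, and its exact cost reveals the bit at the cell where the quadrants meet. Second, we know nothing about $\F$ except that its members are nonplanar. We therefore work on a surface of largest Euler genus on which every embedded graph is $\F$-minor-free. A faulty solution leaves a wide handle attached to this surface, and the handle creates a forbidden minor.

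Together the results leave no exponent strictly between one and two.

\begin{corollary}\label{cor:dichotomy}
Assume that $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, and fix $\Delta\geq 3$. Let $\Pi$ be \fed{} on all graphs, or \fd{} on graphs of maximum degree at most $\Delta$. The following are equivalent.
\begin{enumerate}
\item $\F$ contains a planar graph.
\item $\Pi$ has a compression to $O(k\log k)$ bits.
\item $\Pi$ has a compression to $O(k^{2-\varepsilon})$ bits for some $\varepsilon>0$.
\end{enumerate}
\end{corollary}

We do not settle the question of~\cite{FLMPS} whether every family $\F$ admits some polynomial kernel. Theorem~\ref{thm:lower} only bounds the exponent of such a kernel from below.

\paragraph{Related work.}
Protrusion replacement was developed by Bodlaender et al.~\cite{Meta}. Kim et al.~\cite{Kim} extended it to graphs excluding a topological minor, and our Lemma~\ref{lem:decomposition} uses their bag marking procedure. Sharma and W{\l}odarczyk~\cite{SW} obtained linear kernels on sparse graphs for families with disconnected members. For vertex deletion to planar graphs, Jansen and W{\l}odarczyk~\cite{JW} gave an approximate polynomial kernel.

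The result closest to Theorem~\ref{thm:compression} is the linear kernel of Giannopoulou et al.~\cite{Immersion} for deleting edges to exclude a family of connected graphs as \emph{immersions}, when one member is planar and subcubic. Approximation algorithms for deletion to bounded treewidth appear in~\cite{FLMS,GLLMW,Wlo}. Keeping one cheapest partial solution for every behavior of a protrusion is also an ingredient of~\cite{Wlo}. NP-hardness of edge deletion for classes determined by their $3$-connected components goes back to Asano and Hirata~\cite{AH}. We give a reduction of our own because we need one of linear size.

Arranging the inputs of a composition in a square array is due to Dell and Marx~\cite{DM}. Grids with local shortcuts were used to encode bits by Gavoille et al.~\cite{GPPR}, and Pilipczuk et al.~\cite{PPSL} showed that a subgraph preserving Steiner trees between boundary vertices of a plane graph may need quadratic size. These two bounds concern the size of particular representations and do not rule out compression.

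\medskip
Section~\ref{sec:prelim} collects notation and the known results that we use. Theorems~\ref{thm:compression}, \ref{thm:kernel} and~\ref{thm:lower} are proved in Sections~\ref{sec:compression}, \ref{sec:kernel} and~\ref{sec:lower}. Section~\ref{sec:conclusion} lists some questions.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. Graphs are finite and loopless and may have parallel edges. For a vertex set $C$, the set of vertices outside $C$ with a neighbor in $C$ is $N(C)$. The family $\F$ and the class $\C$ are fixed, and algorithms and hidden constants may depend on them. Size bounds are stated for $k\geq 2$, since smaller values can be handled by exhaustive search.

\subsection{Kernels and compressions}

A \emph{compression to $h(k)$ bits} is a polynomial time algorithm that maps each instance with parameter $k$ to a string of length at most $h(k)$. The string must belong to some fixed language exactly when the instance is a yes-instance. A compression is a \emph{kernel} if its output is an equivalent instance of the same problem.

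\begin{proposition}[\cite{DvM,DM,BJK}]\label{prop:composition}
Let $L\subseteq\{0,1\}^*$ be NP-hard and let $\Pi$ be a parameterized problem. Suppose a polynomial time algorithm maps any $n^2$ strings of a common length $s$ to an instance of $\Pi$ with parameter at most $n\cdot\mathrm{poly}(s)$, and that this is a yes-instance exactly when one of the strings is in $L$. If $\Pi$ has a compression to $O(k^{2-\varepsilon})$ bits for some $\varepsilon>0$, then $\collapse$.
\end{proposition}

\begin{proposition}[\cite{GS,Schnorr}]\label{prop:cook}
If a language is accepted by a nondeterministic random access machine with $O(\log N)$-bit words in time $N\log^{O(1)}N$, then it has a polynomial time reduction to \textsc{3-Sat} that maps inputs of length $N$ to formulas of size $N\log^{O(1)}N$.
\end{proposition}

\subsection{Treewidth}

We use tree decompositions $(T,\chi)$ and the treewidth $\tw(G)$ with their usual meaning. For $M\subseteq V(T)$, let $\chi(M)$ be the union of the bags of the nodes in $M$. A simple $n$-vertex graph of treewidth at most $\eta$ is $\eta$-degenerate. Hence it has at most $\eta n$ edges and at most $1+2^\eta n$ cliques, counting the empty one. If $\F$ contains a planar graph, the $\F$-minor-free graphs have bounded treewidth~\cite{RS}.

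Closing a set $M$ of nodes of a rooted tree $T$ under least common ancestors gives a set $M'$ with $|M'|\leq 2|M|$, and every component of $T-M'$ has at most two neighbors in $M'$; see~\cite{FLMS}.

\begin{proposition}[\cite{GLLMW}]\label{prop:approx}
For every $\eta$ there are a constant $a_\eta$ and a deterministic polynomial time algorithm that, given $G$, finds $S\subseteq V(G)$ with $\tw(G-S)\leq\eta$ whose size is at most $a_\eta$ times the minimum possible.
\end{proposition}

\subsection{Boundaried graphs and monadic second order logic}

Monadic second order logic (MSO) quantifies over vertices, edges, and sets of either. The class of $\F$-minor-free graphs is MSO-definable. A \emph{$t$-boundaried graph} has $t$ distinguished vertices, numbered from $1$ to $t$. For two such graphs, $P\oplus Q$ is obtained from their disjoint union by identifying equally numbered vertices and keeping all edges.

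\begin{proposition}[\cite{Courcelle,CE}]\label{prop:types}
Let $\C$ be MSO-definable and let $t\geq 0$. The $t$-boundaried graphs can be partitioned into finitely many MSO-definable classes, called \emph{types}, such that if $P$ and $P'$ have the same type, then $P\oplus Q\in\C\iff P'\oplus Q\in\C$ for every $t$-boundaried graph $Q$.
\end{proposition}

We fix a representative $R_\tau$ of every type $\tau$.

\begin{proposition}[\cite{ALS,Bod}]\label{prop:mso}
Fix $t$ and an MSO formula $\psi(D)$ with a free vertex set or edge set variable. In linear time one can decide whether a given, possibly boundaried, graph has treewidth at most $t$. If it does, one can in linear time compute the least size of a set $D$ satisfying $\psi$, or report that there is none.
\end{proposition}

\subsection{Surfaces}

Surfaces are closed and connected, and may be nonorientable. All drawings are piecewise linear. We use two standard facts~\cite{MT}. Every graph embeds in all surfaces of sufficiently large Euler genus. Removing the interiors of two disjoint closed discs from a surface and identifying the two boundary circles, in either direction, raises the Euler genus by two.

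\section{Compression when $\F$ contains a planar graph}\label{sec:compression}

Throughout this section $\eta\geq 1$ is fixed and $r=3\eta+2$.

\subsection{A linear number of protrusions}

A set $Y\subseteq V(G)$ splits $G$ into pieces as follows. For $A\subseteq Y$, the \emph{piece} $P_A$ consists of the vertices of $A$, all components $C$ of $G-Y$ with $N(C)=A$, and all edges with an end in these components. If $|A|=2$, it also contains the edges between the two vertices of $A$. We call $A$ \emph{occupied} if $P_A$ has an edge or a vertex outside $A$. Every edge of $G$, and every vertex outside $Y$, lies in exactly one piece.

\begin{lemma}\label{lem:decomposition}
There is a polynomial time algorithm that, given $G$ and $k$, either correctly reports that $\tw(G-X)>\eta$ for every set $X$ of at most $k$ edges, or finds $Y\subseteq V(G)$ such that
\begin{enumerate}
\item $\tw(G-Y)\leq\eta$, and every component of $G-Y$ has at most $r$ neighbors;
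\item $|Y|=O(k)$, and there are $O(k)$ occupied sets.
\end{enumerate}
\end{lemma}

\begin{proof}
Compute $S$ by Proposition~\ref{prop:approx}, and a rooted tree decomposition $(T,\chi)$ of $G-S$ of width at most $\eta$. Let $V_t$ be the set of vertices of $G-S$ that occur only in bags of the subtree rooted at $t$. Call a connected vertex set of $G-S$ \emph{rich} if it has at least $\eta+1$ neighbors in $S$.

Start with $M=\emptyset$. While some $V_t\setminus\chi(M)$ contains a rich set, choose a deepest such node $t$, record one such rich set $C$, and add $t$ to $M$. It suffices to test components, so this takes polynomial time per step.

The recorded sets are pairwise disjoint. Indeed, a set $C'$ recorded after $C$ is connected and avoids $\chi(t)$. If it met $C$, it would lie in $V_{t'}$ for a child $t'$ of $t$, contrary to the choice of $t$. In particular the procedure terminates.

Let $M'$ be the closure of $M$ under least common ancestors, and put $Y=S\cup\chi(M')$. A component of $G-Y$ is not rich, so it has at most $\eta$ neighbors in $S$. The nodes whose bags meet it lie in one component of $T-M'$. Its other neighbors therefore lie in the at most two bags of $M'$ adjacent to that component. This proves the first assertion.

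Now suppose that $\tw(G-X)\leq\eta$ for a set $X$ of at most $k$ edges. We derive explicit bounds for the second assertion; the algorithm gives a negative report if one of them fails. Deleting one end of each edge of $X$ leaves treewidth at most $\eta$, so $|S|\leq a_\eta k$.

At most $2k$ recorded sets contain an end of an edge of $X$. Let $p$ be the number of the others. Contracting them shows that $G-X$ has a simple minor with $p+|S|$ vertices and at least $(\eta+1)p$ edges. Thus $(\eta+1)p\leq\eta(p+|S|)$, that is, $p\leq\eta|S|$. It follows that
\[
|Y|\leq |S|+2(\eta+1)(2k+\eta|S|)=O(k).
\]

At most $k$ pieces contain an edge of $X$. Let $\mathcal A$ be the family of the other occupied sets. From $G-X$, delete the components of $G-Y$ that belong to pieces meeting $X$, and contract each remaining component to a vertex. Take a tree decomposition of width at most $\eta$ of this minor. In every bag, replace each contracted vertex by its at most $r$ neighbors. The bags containing a given $y\in Y$ still form a subtree, because $y$ shared a bag with each adjacent contracted vertex. Moreover, every member of $\mathcal A$ lies in a bag. So the members of $\mathcal A$ are cliques in a graph on $Y$ of treewidth less than $r(\eta+1)$. The number of occupied sets is therefore at most $k+1+2^{r(\eta+1)}|Y|=O(k)$.
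\end{proof}

\subsection{Cost vectors -- Proof of Theorem~\ref{thm:compression}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:compression}]
Let $\eta$ bound the treewidth of the graphs in $\C$. Apply Lemma~\ref{lem:decomposition}, and answer no if its report is negative. Otherwise order $Y$, and regard each piece $P_A$ with $A$ occupied as a graph with boundary $A$. We have $|A|\leq r$ and $\tw(P_A)\leq\eta+r$.

For each type $\tau$ with boundary size $|A|$, let $c_A(\tau)$ be the least number of edges whose deletion gives $P_A$ the type $\tau$. If that number exceeds $k$ or does not exist, put $c_A(\tau)=k+1$. By Propositions~\ref{prop:types} and~\ref{prop:mso}, these values can be computed in polynomial time.

The output lists $k$, the set $Y$ renamed as $[|Y|]$, and every occupied set $A$ with its vector $c_A$. This takes $O(k\log k)$ bits. The output is declared positive if one can choose a type $\tau_A$ for each occupied $A$ so that
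\begin{itemize}
\item $\sum_A c_A(\tau_A)\leq k$, and
\item gluing a copy of $R_{\tau_A}$ along each $A$ to the edgeless graph on $Y$ gives a member of $\C$.
\end{itemize}

Let $X\subseteq E(G)$, and let $\tau_A$ be the type of $P_A-X$. Replacing the pieces one at a time, Proposition~\ref{prop:types} shows that $G-X\in\C$ exactly when the second condition holds. Since the pieces partition $E(G)$, a solution of size at most $k$ gives types satisfying both conditions. Conversely, given such types, the union of the cheapest edge sets realizing them is a solution of size at most $k$.
\end{proof}

\begin{corollary}\label{cor:vertex}
If $\F$ contains a planar graph, then for every fixed $\Delta$, \fd{} on graphs of maximum degree at most $\Delta$ has a compression to $O(k\log k)$ bits.
\end{corollary}

\begin{proof}
Deleting the at most $\Delta k$ edges incident with a solution leaves a graph of bounded treewidth. So Lemma~\ref{lem:decomposition} applies with $\Delta k$ in place of $k$. For each occupied $A$, each $Z\subseteq A$ and each type, record the least number of vertices outside $A$ whose deletion gives that type to $P_A-Z$ with boundary $A\setminus Z$. Truncate these numbers at $k+1$. The output asks for a set of deleted vertices of $Y$ together with a choice of types. The preceding proof applies unchanged.
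\end{proof}

Linear kernels in this setting are known~\cite{FLMPS,Kim,SW}. We included the argument to make Corollary~\ref{cor:dichotomy} self-contained.

\section{Kernelization for $3$-connected obstructions}\label{sec:kernel}

We translate the compressed instance into a formula, and the formula into an instance of \fed{}. The second step must have linear size.

We use the following standard fact. Suppose $G=G_1\cup G_2$, where $G_1$ and $G_2$ share at most two vertices. Add an edge between the shared vertices to each $G_i$ if there are two. Then every simple $3$-connected minor of $G$ is a minor of one of the two resulting graphs.

\begin{lemma}\label{lem:vc}
Let $\F$ consist of simple $3$-connected graphs. Given a simple graph $\Gamma$ without isolated vertices, one can construct in polynomial time a simple graph $G$ with $O(|E(\Gamma)|)$ vertices and edges such that, for every $\ell$, the graph $\Gamma$ has a vertex cover of size at most $\ell$ exactly when $(G,|E(\Gamma)|+\ell)$ is a yes-instance of \fed{}.
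\end{lemma}

\begin{proof}
Let $H$ be a member of $\F$ with the fewest edges, and fix distinct edges $f,f'$ of $H$. Start with the vertices of $\Gamma$ and a new vertex $z$, and add the following gadgets.
\begin{itemize}
\item For $a\in V(\Gamma)$, the gadget $G_a$ is a copy of $H-f$ in which the ends of $f$ are identified with $a$ and $z$. Every edge other than $f'$ is replaced by $\deg_\Gamma(a)+1$ parallel paths of length two.
\item For $e=ab\in E(\Gamma)$, the gadget $G_e$ is a copy of $H$ with one vertex identified with $z$. Two of its edges $x_1z$ and $x_2z$ are replaced by the \emph{links} $x_1a$ and $x_2b$.
\end{itemize}
The size of the resulting graph $G$ is as claimed.

Let $U$ be a vertex cover. Delete $f'$ from $G_a$ for each $a\in U$. Assign each edge $e$ of $\Gamma$ to an end in $U$, and delete the link of $G_e$ to its other end. We have deleted $|E(\Gamma)|+|U|$ edges. Each gadget now meets the rest of the graph only in $z$ and at most one vertex $a$ of $\Gamma$, and the groups of gadgets belonging to different vertices $a$ share only $z$.

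For $a\in U$, adding $az$ to any gadget of its group gives $H$ minus an edge, with some edges replaced by paths or parallel paths. For $a\notin U$, the group consists of $G_a$ alone, which already has this form. By the fact above, every simple $3$-connected minor of the remaining graph is a minor of $H$ minus an edge. It has too few edges to belong to $\F$.

Conversely, let $G-X$ be $\F$-minor-free, and let $X_a$ and $X_e$ be the parts of $X$ in the gadgets. Call $a$ \emph{broken} if $|X_a|>\deg_\Gamma(a)$. If $a$ is not broken, then $G_a-X$ contains an $a$--$z$ path, because $H-f-f'$ is connected. For an edge $e=ab$ we obtain two conclusions.
\begin{enumerate}
\item If neither end is broken, then $X_e\neq\emptyset$. Otherwise $G_e$ and the two paths to $z$ form a subdivision of $H$.
\item If $X_a=X_b=\emptyset$, then $|X_e|\geq 2$. Suppose not; by symmetry assume $x_1a\notin X$. The gadget $G_e$ without $a$, together with a $b$--$z$ path in $G_b$, is a subdivision of the $2$-edge-connected graph $H-x_1z$. It still connects $x_1$ to $z$ after $X_e$ is deleted. With $x_1a$ and $G_a$ this gives a subdivision of $H$.
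\end{enumerate}
Let $U$ contain every $a$ with $X_a\neq\emptyset$, and one end of every $e$ with $|X_e|\geq2$. By the second conclusion, $U$ is a vertex cover. By the first, we can charge each $e\in E(\Gamma)$ to its own edge of $X$, taken from $X_e$ if possible and from a broken end otherwise. An uncharged edge remains in every nonempty $X_a$ and in every $X_e$ of size at least two. Hence $|U|\leq|X|-|E(\Gamma)|$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:kernel}]
Apply Theorem~\ref{thm:compression}. A nondeterministic machine can verify its output by guessing the types, adding their costs, building the glued graph, and testing that graph by Proposition~\ref{prop:mso}. This takes quasilinear time. Proposition~\ref{prop:cook} therefore gives an equivalent \textsc{3-Sat} formula of size $k\log^{O(1)}k$. The textbook reduction, with an edge for each variable and a triangle for each clause, turns it into an instance of \textsc{Vertex Cover} with linearly many vertices and edges. Lemma~\ref{lem:vc} completes the proof.
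\end{proof}

For $\eta\geq2$, the class of graphs of treewidth at most $\eta$ contains all graphs with at most three vertices and is closed under clique-sums. Its minimal forbidden minors are therefore simple and $3$-connected. One of them is planar, since the class excludes a grid.

\begin{corollary}
For every $\eta\geq2$, deleting at most $k$ edges to obtain treewidth at most $\eta$ has a kernel with $k\log^{O(1)}k$ edges.
\end{corollary}

\section{The lower bound when $\F$ contains no planar graph}\label{sec:lower}

We first compose many instances into one multiway cut instance whose intended solutions leave a planar graph. Next we build a fixed graph that turns a wide connection between two terminals into a forbidden minor. Finally we combine the two and reduce the degree.

\subsection{Reading a table with a planar cut}

Fix an NP-complete language $L\subseteq\{0,1\}^*$. A \emph{rotation system} specifies a cyclic order of the edges at every vertex. A plane drawing of a subgraph \emph{respects} it if the clockwise order at each vertex is the induced order.

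\begin{lemma}\label{lem:multiway}
Fix $g\geq1$. Given strings $x_{ij}\in\{0,1\}^s$ for $i,j\in[n]$, one can compute in polynomial time a graph $J$ of minimum degree at least three with ten terminals, a rotation system of $J$, and an integer $k$ with $2\leq k\leq n\cdot\mathrm{poly}(s)$, such that the following hold.
\begin{enumerate}
\item[(a)] If some $x_{ij}$ is in $L$, there is a set $D$ of at most $k$ edges such that the terminals lie in distinct components of $J-D$, and $J-D$ has a plane drawing respecting the rotation system.
\item[(b)] Otherwise, for every set $D$ of at most $k$ edges, some two terminals are joined by $g$ edge-disjoint paths in $J-D$.
\end{enumerate}
\end{lemma}

The proof occupies the rest of this subsection.

\paragraph{The formula.}
Put $m=2n$. For each $b\in[s]$ there is a \emph{table} whose \emph{cells} are the pairs in $[m]^2$. For $i,j\in[n]$ and $\beta\in\{0,1\}$, the cell $(i,j+n\beta)$ of table $b$ is \emph{good} if the $b$-th bit of $x_{ij}$ equals $\beta$. No other cell is good.

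Table $b$ has Boolean variables $r^b_h$ and $c^b_h$ for $0<h<m$. We also set $r^b_0=c^b_0=0$ and $r^b_m=c^b_m=1$. These variables \emph{point at} the cell $(i,j)$ if $r^b_h=1$ exactly for $h\geq i$, and $c^b_h=1$ exactly for $h\geq j$.

Introduce further variables $y_1,\dots,y_s$, and $u_h,v_h$ for $0<h<n$. Set $u_h=v_h=0$ for $h\leq0$ and $u_h=v_h=1$ for $h\geq n$. Let $\Phi$ be a formula in conjunctive normal form, with at most three literals per clause and with auxiliary variables, that expresses
\[
u_h\leq u_{h+1},\qquad v_h\leq v_{h+1},\qquad r^b_h=u_h,\qquad c^b_h=v_{h-ny_b},\qquad y_1\cdots y_s\in L.
\]
Each condition except the last involves at most four variables, and the last is encoded by the Cook--Levin theorem. So $\Phi$ has size $O(ns)+\mathrm{poly}(s)$. It says that for some $i,j\in[n]$ and some $y\in L$, the variables of every table $b$ point at $(i,j+ny_b)$. Consequently,
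\begin{equation}\label{eq:formula}
\text{some $x_{ij}$ is in $L$}\iff\text{$\Phi$ can be satisfied with every table pointing at a good cell.}
\end{equation}

We may assume that the variables form three classes, and that no clause contains two variables of one class. To arrange this, make three copies of each variable, tie them together by implications, and use the $h$-th copy in the $h$-th position of a clause. The names above then refer to the first copies.

\paragraph{The labeling problem.}
We build an edge-weighted graph $J_0$ in which every vertex has a list of permitted labels. An edge is \emph{cut} by a labeling if its ends receive different labels, and the \emph{cost} of the labeling is the total weight of the cut edges. There are ten labels: a true and a false label for each of the three classes, and four \emph{table labels} $\langle p,q\rangle$ with $p,q\in\{0,1\}$.

Each variable of $\Phi$ is a vertex, and its list consists of the two labels of its class.

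Each table is a square grid on the vertices $(i,j)$ with $0\leq i,j\leq m$. Its \emph{grid edges} have weight $19$. The cell $(i,j)$ is the square between rows $i-1,i$ and columns $j-1,j$, and it receives additional \emph{cell edges}:
\begin{itemize}
\item a good cell receives one diagonal, of weight $2$;
\item any other cell receives four edges of weight $1$, parallel to its sides.
\end{itemize}
The table is a plane graph. Its vertices may take any table label $\langle p,q\rangle$, except that $p=0$ on row $0$, $p=1$ on row $m$, $q=0$ on column $0$, and $q=1$ on column $m$.

A vertex on the border of a table, other than a corner, has a list of size two. We regard its free coordinate as a Boolean variable. For $0<h<m$ we add \emph{tie clauses} stating that both ends of row $h$ have $p=r^b_h$, and that both ends of column $h$ have $q=c^b_h$. Each equality is written as two clauses of length two.

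Finally, each clause, whether a tie clause or a clause of $\Phi$, becomes a vertex. It is joined to its variables by edges of weight $19$. Its list contains, for each literal, the label of the variable that makes the literal true. The variables of a clause have pairwise disjoint lists. So the edges at a clause of length $\ell$ cost $19\ell$ if the clause is violated, and their least possible cost is $19(\ell-1)$ if it is satisfied.

Writing $\ell_C$ for the length of a clause $C$, put
\[
k_0=19\sum_C(\ell_C-1)+s\bigl(38(m+1)+4m-2\bigr).
\]

\begin{lemma}\label{lem:table}
$J_0$ has a labeling from the lists of cost at most $k_0$ exactly when some $x_{ij}$ is in $L$.
\end{lemma}

\begin{proof}
Suppose the variables of a table point at a cell, and give each vertex $(i,j)$ the label $\langle r_i,c_j\rangle$. We call this labeling a \emph{cross}. It cuts one grid edge in each row and column, at total cost $38(m+1)$. There are $2m-2$ cells split into two halves, and their cell edges cost $2$ per cell. The cell pointed at costs $2$ if it is good and $4$ otherwise. All other cells cost nothing. Thus the cell edges cost $4m-2$ if the cell pointed at is good, and $4m$ otherwise. By~\eqref{eq:formula}, this gives a labeling of cost $k_0$ when some $x_{ij}$ is in $L$.

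For the converse, consider any labeling from the lists, and fix a table. Every row and column contains a cut grid edge, because its ends have different labels. Define the \emph{excess} of the table as
\[
e=(\text{number of cut grid edges})-2(m+1)+(\text{number of its violated tie clauses})\geq 0.
\]
We claim that its cell edges cost at least $4m-2-18e$.

Call a row \emph{regular} if it has exactly one cut grid edge and its ends agree in $p$. Then $p$ is constant along it. Regular columns are defined in the same way with $q$. An irregular row or column has an additional cut edge or a violated tie clause of its own. So there are at most $e$ of them, and together they contain at most $2e$ cut grid edges.

Consider the $m$ horizontal strips between consecutive rows. Discard those that border an irregular row or contain a cut grid edge of an irregular column. At least $m-4e$ strips remain. In a remaining strip, the ends of each vertical grid edge agree in $q$. The strip therefore contains a cell whose left corners have $q=0$ and whose right corners have $q=1$. Select one such cell. Symmetrically, in at least $m-4e$ vertical strips, select a cell whose top corners have $p=0$ and whose bottom corners have $p=1$. The cell edges of every selected cell cost at least $2$.

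If a cell is selected twice, the two regular rows bordering it have different values of $p$. The edge of column $0$ between them is then cut. Column $0$ has at most $1+e$ cut grid edges, so at most $1+e$ cells are selected twice. There are thus at least $2m-1-9e$ distinct selected cells, which proves the claim.

Each unit of excess costs $19$ on grid edges or clause edges, and saves at most $18$ on cell edges. Hence the labeling costs at least
\[
k_0+(\text{total excess})+19\cdot(\text{number of violated clauses of }\Phi).
\]
If its cost is at most $k_0$, then $\Phi$ is satisfied and every excess is zero. All rows and columns are then regular and all tie clauses hold, so every table is labeled by a cross. By the first paragraph, every cell pointed at is good. Now apply~\eqref{eq:formula}.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{lem:multiway}]
We first replace the lists by terminals. Add one terminal for each label; it must receive that label. Call a vertex of $J_0$ \emph{anchored} unless it is an inner vertex of a table. Let $\Lambda(v)$ be the list of $v$, and let $d(v)$ be the total weight of the edges at $v$ in $J_0$. Join every anchored $v$ to each terminal in $\Lambda(v)$ by an edge of weight $d(v)$. Call the result $J_1$, and put
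\[
k_1=k_0+\sum_{v\text{ anchored}}(|\Lambda(v)|-1)\,d(v)=O(ns)+\mathrm{poly}(s).
\]

Any labeling of $J_1$ can be made to obey the lists at no extra cost. Moving an anchored vertex $v$ into its list saves $d(v)$ on terminal edges and loses at most $d(v)$ elsewhere. Once this is done for all anchored vertices, give the label $\langle0,0\rangle$ to all inner table vertices that do not have a table label. This cuts no new edge. By Lemma~\ref{lem:table}, the least cost of a labeling of $J_1$ is at most $k_1$ if some $x_{ij}$ is in $L$, and at least $k_1+1$ otherwise.

Next we choose the rotation system. For a label $\alpha$, let $J^\alpha$ be the subgraph of $J_1$ induced by the terminal $\alpha$ and the vertices whose lists contain $\alpha$. In $J^\alpha-\alpha$, every clause vertex has exactly one neighbor. If $\alpha$ is not a table label, $J^\alpha-\alpha$ is a forest of stars. If it is a table label, $J^\alpha-\alpha$ consists of subgraphs of the tables, with clause vertices hanging from border vertices. In both cases all neighbors of $\alpha$ can be placed on the outer face. We may therefore fix a plane drawing of $J^\alpha$ in which the tables are drawn in their standard way and all other edges lie outside the squares occupied by the tables.

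Every edge outside the tables belongs to exactly one $J^\alpha$. So the clockwise orders in these ten drawings can be merged. At a vertex outside the tables, concatenate them. At a table vertex, use the standard order of the table edges, and concatenate the other edges within the outer angle. All ten drawings respect the resulting rotation system.

Let $\lambda=45g$ and $k=\lambda k_1$. Form $J$ by replacing each edge of weight $w$ by $\lambda w$ parallel edges. They appear consecutively in the rotation system, in opposite orders at the two ends.

In case (a), take a labeling from the lists of cost at most $k_1$, and let $D$ be its cut edges in $J$. Up to parallel edges, $J-D$ is a disjoint union of subgraphs of the graphs $J^\alpha$, as required.

In case (b), suppose the conclusion fails for some $D$. By Menger's theorem, each of the $45$ pairs of terminals can be separated in $J-D$ by fewer than $g$ edges. So fewer than $\lambda(k_1+1)$ edges separate all terminals in $J$. Label each remaining component by its terminal, or arbitrarily if it has none. This gives a labeling of $J_1$ of cost less than $k_1+1$, a contradiction.
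\end{proof}

Taking $g=1$ and applying Proposition~\ref{prop:composition} gives the following consequence. A polynomial kernel for this problem was recently given in~\cite{Multiway}.

\begin{corollary}
Unless $\collapse$, \textsc{Edge Multiway Cut} with ten terminals has no compression to $O(k^{2-\varepsilon})$ bits for any $\varepsilon>0$.
\end{corollary}

\subsection{A frame that tolerates no further handle}

\begin{lemma}\label{lem:frame}
Suppose that $\F$ contains no planar graph. There are a surface $\Sigma$, disjoint closed discs $D_1,\dots,D_{10}$ in $\Sigma$, an integer $g\geq1$, and a graph $B$ without isolated vertices, drawn in $\Sigma$ outside the interiors of the discs, with a set $P_\alpha$ of $g$ vertices on the boundary of each $D_\alpha$, such that
\begin{enumerate}
\item every graph embeddable in $\Sigma$ is $\F$-minor-free;
\item for $\alpha\neq\beta$, adding to $B$ any perfect matching between $P_\alpha$ and $P_\beta$ creates a minor from $\F$.
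\end{enumerate}
\end{lemma}

\begin{proof}
The sphere has the first property, and no surface of sufficiently large Euler genus does. Let $\Sigma$ have the largest Euler genus among the surfaces that have it. Choose ten disjoint oriented closed discs $D'_\alpha$, and a smaller closed disc $D_\alpha$ in the interior of each.

Fix $\alpha<\beta$ and a sign $\sigma$. Remove the interiors of $D'_\alpha$ and $D'_\beta$ and identify their boundaries, preserving the orientations if $\sigma=+$ and reversing them if $\sigma=-$. The new surface has larger Euler genus, so some $H\in\F$ embeds in it. We may take the embedding to avoid the other eight discs, and to meet the identified circle only in finitely many points at which edges cross it.

Cut along this circle, turning each crossing point into two vertices. We obtain a drawing in $\Sigma$ with vertices $a_1,\dots,a_q$ on the boundary of $D'_\alpha$ and $b_1,\dots,b_q$ on the boundary of $D'_\beta$. The $a_i$ appear in positive cyclic order, and the $b_i$ in the direction given by $\sigma$. Adding the edges $a_ib_i$ gives a subdivision of $H$.

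Let $Q\geq1$ bound $q$ over all $(\alpha,\beta,\sigma)$, and put $g=Q^2$. Choose $g$ points $P_\alpha$ on the boundary of each $D_\alpha$, numbered in the positive direction. For a triple $(\alpha,\beta,\sigma)$, consider every increasing sequence $x_1,\dots,x_q$ in $P_\alpha$, and every sequence $y_1,\dots,y_q$ in $P_\beta$ that is increasing if $\sigma=+$ and decreasing if $\sigma=-$. The cyclic orders agree, so we can extend a copy of the drawing by disjoint arcs $a_ix_i$ and $b_iy_i$ across the two annuli.

This produces finitely many drawings. Perturb them, keeping the points of the sets $P_\alpha$ fixed, so that any two meet in finitely many points. Let $B$ be their union, with all intersection points and all points of the sets $P_\alpha$ made into vertices. Attach a pendant edge to any isolated vertex. Then $B$ contains a subdivision of each drawing.

By the Erd\H{o}s--Szekeres theorem, a perfect matching between $P_\alpha$ and $P_\beta$ contains $Q$ edges that match their ends in increasing order, or $Q$ that do so in decreasing order. Take the corresponding sign, and $q$ of these edges. Together with the drawing constructed for their ends, they form a subdivision of a member of $\F$.
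\end{proof}

\subsection{Reducing the degree -- Proof of Theorem~\ref{thm:lower}}

\begin{proof}[\bf Proof of Theorem~\ref{thm:lower}]
Fix the objects of Lemma~\ref{lem:frame}; they depend only on $\F$. Given $n^2$ strings of length $s$, compute $J$ and $k$ by Lemma~\ref{lem:multiway} with this value of $g$, and number the terminals from $1$ to $10$.

\paragraph{\sl Attaching the frame.}
Place terminal $\alpha$ at the center of $D_\alpha$, and join it by a \emph{spoke} to each vertex of $P_\alpha$. Replace every spoke and every edge of $B$ by $k+1$ parallel edges, drawn side by side. Let $M$ be the union of this graph and $J$.

At a vertex of $B$, take the cyclic order of the edges from the drawing. At a terminal, take the spokes in clockwise order within its disc, followed by the edges of $J$ in their given order. At the other vertices, use the rotation system of $J$.

\paragraph{\sl Wires and rings.}
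Put $\rho=k+g$. The graph $G$ has a vertex $(v,e,h)$ for every vertex $v$ of $M$, every edge $e$ at $v$, and every $h\in[2\rho]$. For each edge $e=uv$ of $M$, it contains the path
\[
(u,e,2\rho),\dots,(u,e,1),(v,e,1),\dots,(v,e,2\rho),
\]
called the \emph{wire} of $e$. Whenever $e'$ follows $e$ in the cyclic order at $v$, we join $(v,e,2i)$ to $(v,e',2i-1)$ for all $i\in[\rho]$. For fixed $v$ and $i$, the vertices $(v,e,2i-1)$ and $(v,e,2i)$, over all edges $e$ at $v$, form a cycle. We call it a \emph{ring} of $v$.

The graph $G$ is simple, has maximum degree three, and has polynomial size. The wires are pairwise disjoint, and so are the rings. Every ring of $v$ meets the wire of every edge at $v$. The vertices with first coordinate $v$ induce the \emph{patch} of $v$. A patch can be drawn in a disc, with its half-wires running radially in the prescribed cyclic order.

\paragraph{\sl Some string is in $L$.}
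Take $D$ from Lemma~\ref{lem:multiway}(a). Draw the component of $J-D$ containing terminal $\alpha$ inside $D_\alpha$, between the last and the first spoke. To do so, take its plane drawing and choose as the outer face the one containing the angle at $\alpha$ where the spokes are inserted. Draw the components without terminals in unused small discs. This embeds $M-D$ in $\Sigma$ with the prescribed cyclic orders.

Now replace each vertex by a small disc containing its patch, and let the half-wires of the edges in $D$ end inside their discs. This embeds in $\Sigma$ the graph obtained from $G$ by deleting the middle edge of each wire of $D$. By Lemma~\ref{lem:frame}, these at most $k$ edges form a solution to \fed{}. Taking one end of each gives a solution to \fd{}.

\paragraph{\sl No string is in $L$.}
Let $X$ be any set of at most $k$ vertices of $G$. We show that $G-X$ has a minor from $\F$. Call a wire or ring \emph{intact} if it avoids $X$. All but at most $k$ wires are intact, and every vertex of $M$ has at least $g$ intact rings. By Lemma~\ref{lem:multiway}(b), two terminals $\alpha$ and $\beta$ are joined in $J$ by $g$ edge-disjoint paths all of whose wires are intact.

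Choose an intact ring for every vertex of $B$, and an intact wire for every edge of $B$. For each $x\in P_\alpha\cup P_\beta$, choose an intact wire $W_x$ of a spoke at $x$. Let $x'$ be the end of the middle edge of $W_x$ that lies in the patch of the terminal. Let $G_J$ be the subgraph of $G-X$ induced by the patches of the vertices of $J$.

We claim that $G_J$ has $g$ vertex-disjoint paths from $\{x':x\in P_\alpha\}$ to $\{y':y\in P_\beta\}$. Consider a set $Z$ of fewer than $g$ vertices. It misses some $W_x$ with $x\in P_\alpha$, and some $W_y$ with $y\in P_\beta$. It also misses all wires of one of the $g$ edge-disjoint paths, and an intact ring of every vertex of $J$. These wires and rings connect $x'$ to $y'$ in $G_J-Z$. Menger's theorem proves the claim.

For every vertex of $B$, contract its chosen ring together with the halves of the chosen wires in its patch. This gives a minor model of $B$ disjoint from $G_J$. The $g$ paths add a perfect matching between $P_\alpha$ and $P_\beta$. By Lemma~\ref{lem:frame}, $G-X$ has a minor from $\F$. Hence $(G,k)$ is a no-instance of \fd{}, and therefore also of \fed{}.

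\paragraph{\sl Removing claws.}
Replace each vertex of degree three in $G$ by a triangle, with one of its edges at each corner. The resulting graph $G'$ is claw-free and has maximum degree three. The edge solution above still leaves a graph embeddable in $\Sigma$. Conversely, let $X'$ be a vertex solution for $G'$, and let $X$ be its image in $G$. Then $G-X$ is a minor of $G'-X'$, so $X$ is a vertex solution for $G$ of no larger size.

Thus, for both problems, $(G',k)$ is a yes-instance exactly when one of the $n^2$ strings is in $L$. Since $k\leq n\cdot\mathrm{poly}(s)$, Proposition~\ref{prop:composition} completes the proof.
\end{proof}

Corollary~\ref{cor:dichotomy} follows from Theorem~\ref{thm:compression}, Corollary~\ref{cor:vertex} and Theorem~\ref{thm:lower}.

\section{Conclusion}\label{sec:conclusion}

Assuming $\mathrm{NP}\not\subseteq\mathrm{coNP}/\mathrm{poly}$, edge deletion to a proper minor-closed class can be compressed to subquadratic size exactly when the class has bounded treewidth, and then $O(k\log k)$ bits suffice. The same line separates the vertex deletion problems on graphs of bounded degree.

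For general $\F$ with a planar member we obtain a compression, and we obtain a kernel only when the members of $\F$ are $3$-connected. Is there always a kernel with $O(k)$ edges, as for immersions~\cite{Immersion}? For families without a planar member, is the exponent two optimal? If it is not, can the exponent for edge deletion at least be bounded independently of $\F$?

\end{document}
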